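\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\Odd}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Combinatorial identities for the weighted sum\\ of an arbitrary real hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ehrenborg, Morel and Readdy expressed a signed sum over ordered set partitions, coming from Siegel modular varieties, as a sum over matchings. They later extended this identity to Coxeter arrangements by means of Herb's $2$-structures. We remove the Coxeter hypothesis. For every real central arrangement we evaluate the sum in closed form, with arbitrary multiplicative weights in place of signs, and we expand the signed sum over Boolean subarrangements with explicit integer coefficients. We also find the exact range of the stronger form of the identity, which concerns closed chambers. Such an expansion exists if and only if every localization has equally many even and odd chambers. This covers all simplicial and all supersolvable arrangements, and for a graph it means that there is no induced even cycle.

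\vspace*{2mm}
\noindent
{\em 2020 Mathematics Subject Classification.} Primary 52C35; Secondary 05A19, 05B35, 52B45.

\vspace*{2mm}
\noindent
{\em Keywords and phrases.} Weighted sum, discrete series constants, broken circuits, odd-even invariant, ear decompositions.
\end{abstract}

\section{Introduction}

Our aim is to extend to all real hyperplane arrangements a combinatorial identity that underlies Morel's computation of the intersection cohomology of Siegel modular varieties~\cite[Proposition~A.4]{Morel}. One side of this identity is a signed sum $S(\lambda)$ over the ordered set partitions along which the partial sums of a vector $\lambda$ are positive. The other side is a Pfaffian, that is, a signed sum over maximal matchings. Ehrenborg, Morel and Readdy gave a geometric proof of it in~\cite[Theorem~6.4]{EMR1}, using the braid arrangement.

The most general previous results that we know are in their sequel~\cite{EMR2}. There $S(\lambda)$ becomes an instance of a \emph{weighted sum}, which is defined for every real arrangement and which includes the expression of Goresky, Kottwitz and MacPherson~\cite{GKM} for the stable discrete series constants. For a Coxeter arrangement they expand the weighted sum over the $2$-structures of Herb~\cite{Herb}, which are certain products of arrangements of ranks one and two; see~\cite[Section~4]{EMR2}. They deduce this from a stronger identity, which expands the alternating sum of the closed chambers in the same way; see~\cite[Theorem~3.2.1 and Corollary~3.2.4]{EMR2}, and~\cite{EMR3} for an application. The reflection group is needed both to state and to prove these results. This leaves open what becomes of them for other arrangements.

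We answer this question for both identities. Theorem~\ref{thm_closed} evaluates the weighted sum of any arrangement, and Theorem~\ref{thm_Boolean} expands it over Boolean subarrangements. The role of the matchings is played by the sets without broken circuits that satisfy a parity condition. For the braid arrangement the expansion is, term by term, the identity of~\cite{EMR1}. For other Coxeter arrangements it is in general different from the expansion over $2$-structures: it needs no factors of rank two, but it depends on an ordering of the hyperplanes. The identity for closed chambers has no analogue in general, and Theorem~\ref{thm_chambers} characterizes the arrangements for which it has one. In both expansions the coefficients are integers rather than signs, and we show that this cannot be avoided.

We use several known ideas. Varchenko and Gelfand~\cite{VG} showed that the sets without broken circuits index a basis of the functions on chambers, and they introduced alternating sums attached to flags. The mere existence of an expansion as in Theorem~\ref{thm_Boolean} follows from their work; our contribution there is the explicit formula. The duality between such sets and flags appears in~\cite{Szenes,BV}. Orienting the edges of a cone by a generic linear form goes back to Lawrence~\cite{Lawrence} and Varchenko, and generic flags are used in Yoshinaga's chamber basis~\cite{Yoshinaga}. The proof of Theorem~\ref{thm_chambers} combines the duality of constructible functions~\cite{Schapira} with odd ear decompositions, which Lov\'asz~\cite{Lovasz} used for graphs and Szegedy and Szegedy~\cite{SS} for matroids.

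The sections are arranged as follows. Section~\ref{sec_prelim} recalls broken circuits and the Euler characteristic. Section~\ref{sec_sum} defines the weighted sum and the signs that enter our formulas. The three main theorems are stated in Section~\ref{sec_main}, and the first two are proved in Section~\ref{sec_dual}. Sections~\ref{sec_balanced} and~\ref{sec_critical} contain the proof of the third. In Section~\ref{sec_size} we decide when the weighted sum vanishes generically and show that the coefficients are unbounded. In Section~\ref{sec_braid} we return to $S(\lambda)$, recover the Pfaffian and give a $q$-analogue.

\section{Preliminaries}
\label{sec_prelim}

\subsection{Arrangements and broken circuits}

Let $V$ be a real vector space of dimension $n$. An \emph{arrangement} $\Hf$ is a finite family $(\alpha_e)_{e\in E}$ of nonzero linear forms on $V$. Two forms may have the same kernel. Put $s_e=\sgn(\alpha_e)$, a function from $V$ to $\{-1,0,1\}$. For $A\subseteq E$ let $\Hf_A=(\alpha_e)_{e\in A}$, and write
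\[
s_A=\prod_{e\in A}s_e,\qquad V_A=\bigcap_{e\in A}\ker\alpha_e,\qquad z_A=\one_{V_A}.
\]
The \emph{faces} of $\Hf$ are the nonempty level sets of the map $(s_e)_{e\in E}$, and the \emph{chambers} are the open faces. The \emph{sign} of a chamber $T$ is $(-1)^T=s_E(T)$.

The words independent, basis, circuit and flat, the closure $\cl$ and the rank $\rk$ refer to the matroid of the forms $\alpha_e$. The subarrangement $\Hf_I$ is \emph{Boolean} if $I$ is independent. For flats $X\subseteq Y$, let $Y/X$ be the arrangement in $V_X$ formed by the restrictions of the $\alpha_e$ with $e\in Y-X$. Let $V_X^\circ$ be the set of points at which the vanishing forms are exactly those indexed by $X$. It is the union of the chambers of $E/X$.

Fix a linear order on $E$. Each arrangement $Y/X$ inherits it. A \emph{broken circuit} is a circuit with its least element removed, and an \emph{nbc set} is a set containing no broken circuit. Equivalently, $J$ is an nbc set if it is independent and
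\begin{equation}
\label{eq_nbc}
\min\cl(A)\in A\quad\text{for every nonempty }A\subseteq J.
\end{equation}
By theorems of Whitney and Zaslavsky, the number of nbc sets equals the number of chambers; see~\cite[Theorems~2.5 and~4.12]{Stanley}. Repeated hyperplanes do not affect this, since an nbc set can only use the least index of each hyperplane.

\begin{lemma}
\label{lem_circuit}
Let $C$ be a circuit with linear relation $\sum_{e\in C}c_e\alpha_e=0$, and put $\gamma_A=\prod_{e\in A}\sgn(c_e)$. Then, on all of $V$,
\[
\sum_{A\subseteq C,\ |A|\text{ even}}\gamma_A s_A=z_C
\qquad\text{and}\qquad
\sum_{A\subseteq C,\ |A|\text{ odd}}\gamma_A s_A=0 .
\]
\end{lemma}
\begin{proof}
At a point outside $V_C$ the numbers $c_e\alpha_e$ take both signs. Hence both $\prod_{e\in C}(1+\sgn(c_e)s_e)$ and $\prod_{e\in C}(1-\sgn(c_e)s_e)$ equal $z_C$. Add and subtract these two identities.
\end{proof}

\subsection{The Euler characteristic}

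The Euler characteristic with compact support is the linear form $\chi$ on the span of the indicator functions of convex polyhedra such that $\chi(\one_P)=(-1)^{\dim P}$ for each nonempty relatively open convex polyhedron $P$; see~\cite{Schapira}. Call a real function on $V$ \emph{conical} if it is constant on the faces of some arrangement. For such a function $f$ and for $\lambda\in V^*$ put
\[
\nu_\lambda(f)=\chi(f\cdot\one_{\lambda\geq0}),\qquad (\DD f)(x)=(-1)^n\chi(f\cdot\one_O),
\]
where $O$ is a sufficiently small open cube centered at $x$. Both expressions are linear in $f$. For a nonempty relatively open convex polyhedral cone $D$ we have
\begin{equation}
\label{eq_cone}
\nu_\lambda(\one_D)=\begin{cases}(-1)^{\dim D}&\text{if $\lambda\geq0$ on $D$,}\\0&\text{otherwise,}\end{cases}
\qquad\quad
\DD\one_D=(-1)^{n-\dim D}\,\one_{\overline D}.
\end{equation}
Indeed, each of the sets $D\cap\{\lambda<0\}$ and $D\cap O$ is empty or relatively open of dimension $\dim D$.

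It follows from~\eqref{eq_cone} that $\nu_\lambda$ and $\DD$ can be computed factor by factor on a product $f_1(x_1)f_2(x_2)$ of conical functions on $V_1\times V_2$. In dimension one, $\DD$ fixes the functions $1$ and $\sgn$ and negates $\one_{\{0\}}$. Choosing suitable coordinates, we obtain
\begin{equation}
\label{eq_eigen}
\DD(z_Xs_I)=(-1)^{\rk X}z_Xs_I\quad\text{if $X$ is a flat and $I$ is independent in $E/X$.}
\end{equation}

\section{The weighted sum}
\label{sec_sum}

When discussing weighted sums we assume that all the forms $\alpha_e$ are positive on some chamber $B$, the \emph{base chamber}. Any chamber can play this role after changing the signs of some forms. For a face $D$, let $D\circ B$ be the chamber whose signs are those of $D$ with each $0$ replaced by $1$. It contains $x+\delta b$ for $x\in D$, $b\in B$ and small $\delta>0$. A function $f$ on the chambers extends to a conical function $f^+$, equal to $f(D\circ B)$ on $D$. The map $f\mapsto f^+$ is a ring homomorphism.

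A \emph{weight} is a function on the chambers of the form $w=\prod_{e\in E}w_e(s_e)$, where the $w_e(1)$ and $w_e(-1)$ are arbitrary real numbers. Define the \emph{weighted sum}
\[
\psi_\Hf(w,\lambda)=\sum_{D}(-1)^{\dim D}\,w(D\circ B)=\nu_\lambda(w^+),
\]
where $D$ ranges over the faces on which $\lambda\geq0$. The sum of~\cite{EMR2} is $\psi_\Hf(\lambda)=\psi_\Hf(s_E,\lambda)$. For an open convex polyhedral cone $K$ we also put
\[
\psi^K_\Hf(\lambda)=\sum_D(-1)^{\dim D}(-1)^{D\circ B}=\nu_\lambda(\one_K\cdot s_E^+),
\]
where now $D$ ranges over the faces that meet $K$ and satisfy $\lambda\geq0$ on $D\cap K$. The sums over the star of a face considered in~\cite{EMR2}, and in particular $S(\lambda)$, are of this form with $K\cap V_E\neq\emptyset$.

\begin{remark}
\label{rem_relative}
{\rm
Suppose that $K=\{\beta_1<0,\ldots,\beta_d<0\}$ contains a point $c\in V_E$. Adjoin the forms $\beta_i$ to $\Hf$, each with weight $0$ on its positive side and $1$ on its negative side. All forms are positive at $b-Nc$ for large $N$, so there is still a base chamber. Keeping the weight $s_E$ on the old forms, the weighted sum of the enlarged arrangement is $\psi^K_\Hf(\lambda)$.
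}
\end{remark}

We next attach signs to independent sets. No base chamber is needed for this. Choose a basis $\xi_1,\ldots,\xi_n$ of $V^*$ and put $L_k=\{\xi_{k+1}=\cdots=\xi_n=0\}$. We require that
\begin{equation}
\label{eq_generic}
V_J\cap L_{|J|}=\{0\}\quad\text{for every independent set }J,
\end{equation}
which holds for a generic basis.

Let $J$ be independent of size $k$. If $k\geq1$, then on $L_k$ we can write uniquely $\xi_k=\sum_{j\in J}c_j\alpha_j$, and we put $o_J(j)=\sgn(c_j)$. If $k<n$, then $V_J\cap L_{k+1}$ is a line not contained in $L_k$, and we let $p_J$ be its point with $\xi_{k+1}(p_J)=-1$. If $k=n$, let $p_J=0$.

\begin{lemma}
\label{lem_generic}
Let $J$ and $J'$ be independent sets.
\begin{itemize}
\item[(a)] We have $o_J(j)\neq0$ for $j\in J$, and $\alpha_e(p_J)\neq0$ for $e\notin\cl(J)$.
\item[(b)] If $|J'|>|J|$, then $o_{J'}(j)\,\alpha_j(p_J)<0$ for some $j\in J'$.
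\end{itemize}
\end{lemma}
\begin{proof}
Let $k=|J|$. If $c_j=0$, then $\xi_k$ vanishes on the line $V_{J-\{j\}}\cap L_k$. This line then lies in $L_{k-1}$, contrary to~\eqref{eq_generic}. The second claim of (a) is~\eqref{eq_generic} for $J\cup\{e\}$.

For (b), let $k'=|J'|$ and write $\xi_{k'}=\sum_{j\in J'}c'_j\alpha_j$ on $L_{k'}$. The point $p_J$ is a nonzero point of $L_{k'}$, so the numbers $c'_j\alpha_j(p_J)$ are not all zero. Their sum $\xi_{k'}(p_J)$ is $-1$ or $0$. Hence one of them is negative.
\end{proof}

For $j\in J$ let
\[
N_J(j)=\cl(\{i\in J:i\geq j\})-\cl(\{i\in J:i>j\}).
\]
These sets partition $\cl(J)$. An element $e$ belongs to $N_J(j)$ when $j$ is the least index that occurs in the expansion of $\alpha_e$ in the forms $(\alpha_i)_{i\in J}$. In this case let $\theta_J(e)$ be the sign of the coefficient of $\alpha_j$. For $e\notin\cl(J)$ let $\theta_J(e)=s_e(p_J)$. Finally, put
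\[
\theta(J)=\prod_{e\in E}\theta_J(e)\in\{-1,1\}.
\]
Let $\Odd$ be the collection of nbc sets $J$ such that $|N_J(j)|$ is odd for every $j\in J$. It contains the empty set. For the braid arrangement we will see that $\Odd$ is the set of all matchings.

\section{The main results}
\label{sec_main}

For an nbc set $J$ define the half-open simplicial cone
\[
\Gamma_J=\Big\{-\sum_{j\in J}t_j\alpha_j\ :\ t_j>0\text{ if }o_J(j)=1,\ \ t_j\geq0\text{ if }o_J(j)=-1\Big\}\subseteq V^*,
\]
and, for a weight $w$, the coefficient
\[
a_J(w)=\prod_{e\notin\cl(J)}w_e(\theta_J(e))\cdot\prod_{j\in J}\Bigg(\prod_{e\in N_J(j)}w_e(\theta_J(e))-\prod_{e\in N_J(j)}w_e(-\theta_J(e))\Bigg).
\]

\begin{theorem}
\label{thm_closed}
For every arrangement $\Hf$, every weight $w$ and every $\lambda\in V^*$,
\[
\psi_\Hf(w,\lambda)=\sum_{J\text{ nbc}}(-1)^{n-|J|}\,a_J(w)\,\one_{\Gamma_J}(\lambda).
\]
In particular,
\begin{equation}
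\label{eq_signed}
\psi_\Hf(\lambda)=(-1)^n\sum_{J\in\Odd}\theta(J)\,(-2)^{|J|}\,\one_{\Gamma_J}(\lambda).
\end{equation}
\end{theorem}

The next theorem is the direct analogue of the expansions over matchings and over $2$-structures. For an nbc set $I$ define the integer
\[
\epsilon(I)=\sum_{J\in\Odd,\ J\supseteq I}\theta(J)\prod_{j\in J-I}o_J(j).
\]

\begin{theorem}
\label{thm_Boolean}
For every arrangement $\Hf$, every open convex polyhedral cone $K$ and every $\lambda\in V^*$,
\[
\psi^K_\Hf(\lambda)=\sum_{I\text{ nbc}}\epsilon(I)\,\psi^K_{\Hf_I}(\lambda).
\]
No other coefficients indexed by the nbc sets satisfy this identity for all $K$ and $\lambda$. In particular, $\epsilon(I)$ does not depend on $\xi_1,\ldots,\xi_n$. It vanishes unless $|I|\equiv|E|\pmod 2$.
\end{theorem}

We turn to closed chambers. Summing over the chambers $T$ of $\Hf$, put
\[
\Pi(\Hf)=\sum_T(-1)^T\one_{\overline T},\qquad \omega(\Hf)=\sum_T(-1)^T.
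\]
Up to sign, $\omega(\Hf)$ is Lawrence's odd-even invariant; see~\cite{KL}. We call $\Hf$ \emph{locally balanced} if $\omega(\Hf_X)=0$ for every nonempty flat $X$. An arrangement is \emph{simplicial} if its hyperplanes are distinct and its chambers are simplicial cones modulo $V_E$. Examples are Boolean arrangements, Coxeter arrangements, and products of arrangements of rank at most two with distinct hyperplanes.

\begin{theorem}
\label{thm_chambers}
The following conditions on an arrangement $\Hf$ are equivalent.
\begin{itemize}
\item[(i)] $\Hf$ is locally balanced.
\item[(ii)] $\Pi(\Hf)$ is an integer linear combination of the functions $\Pi(\Hf_I)$ with $I\subseteq E$ independent.
\item[(iii)] $\Pi(\Hf)$ is a real linear combination of functions $\Pi(\Hf')$, where the $\Hf'$ are simplicial arrangements in $V$.
\end{itemize}
\end{theorem}

The proof produces the combination in (ii) explicitly. For an arbitrary arrangement, Proposition~\ref{prop_exact} gives an expansion of $\Pi(\Hf)$ with correction terms supported on intersections of hyperplanes. Theorems~\ref{thm_closed} and~\ref{thm_Boolean} are proved at the end of Section~\ref{sec_dual}, and Theorem~\ref{thm_chambers} at the end of Section~\ref{sec_critical}.

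\section{Dual bases}
\label{sec_dual}

Let $J=\{j_1<\cdots<j_k\}$ be an nbc set and let $\eta\in\{-1,1\}^J$. Choose vectors $v_j$ for $j\in J$ such that $\alpha_j(v_j)=1$ and $\alpha_i(v_j)=0$ for the other $i\in J$. For small $\delta>0$ the point $p_J+\sum_{h=1}^k\delta^h\eta_{j_h}v_{j_h}$ lies in a chamber $T_{J,\eta}$, whose signs are
\begin{equation}
\label{eq_chamber}
s_e(T_{J,\eta})=\begin{cases}\theta_J(e)\,\eta_j&\text{if }e\in N_J(j),\\ \theta_J(e)&\text{if }e\notin\cl(J).\end{cases}
\end{equation}
Define a linear form $\partial_J$ on the space of real functions on the chambers, and an element $g_J$ of this space, by
\[
\partial_Jf=\sum_\eta\Big(\prod_{j\in J}\eta_j\Big)f(T_{J,\eta}),\qquad g_J=\prod_{j\in J}\frac{s_j+o_J(j)}{2}.
\]

\begin{proposition}
\label{prop_dual}
For nbc sets $J$ and $J'$, the number $\partial_Jg_{J'}$ is $1$ if $J=J'$ and $0$ otherwise. Consequently the $g_J$ form a basis, and every function $f$ on the chambers satisfies $f=\sum_J(\partial_Jf)\,g_J$.
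\end{proposition}
\begin{proof}
Suppose first that $|J'|>|J|$. By Lemma~\ref{lem_generic}(b) there is $j\in J'$ with $s_j(p_J)=-o_{J'}(j)$. The corresponding factor of $g_{J'}$ vanishes on all the chambers $T_{J,\eta}$.

Suppose now that $|J'|\leq|J|$ and $\partial_Jg_{J'}\neq0$. Then $g_{J'}(T_{J,\eta})$ depends on each coordinate $\eta_j$. By~\eqref{eq_chamber}, the set $J'$ meets every $N_J(j)$, so it consists of exactly one element from each of them. Fix $j\in J$ and let $X=\cl(\{i\in J:i\geq j\})$. The independent set $J'\cap X$ has $\rk X$ elements, so its closure is $X$. By~\eqref{eq_nbc} for $J$ we have $\min X=j$, and by~\eqref{eq_nbc} for $J'$ we get $j\in J'$. Hence $J'=J$.

Since $s_j(T_{J,\eta})=\eta_j$ for $j\in J$, we have $\partial_Jg_J=\prod_{j}\sum_{\eta_j=\pm1}\eta_j(\eta_j+o_J(j))/2=1$. The last assertion follows because there are as many nbc sets as chambers.
\end{proof}

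\begin{corollary}
\label{cor_expansion}
On the chambers, every weight satisfies $w=\sum_Ja_J(w)\,g_J$. The functions $s_I$, for nbc sets $I$, form a basis of the functions on the chambers, and there we have
\begin{equation}
\label{eq_sign_expansion}
s_E=\sum_{J\in\Odd}\theta(J)\prod_{j\in J}(s_j+o_J(j))=\sum_{I\text{ nbc}}\epsilon(I)\,s_I .
\end{equation}
\end{corollary}
\begin{proof}
By~\eqref{eq_chamber} the sum $\partial_Jw$ factors over $j\in J$, and it equals $a_J(w)$. Moreover,
\[
a_J(s_E)=\theta(J)\prod_{j\in J}\big(1-(-1)^{|N_J(j)|}\big),
\]
which is $2^{|J|}\theta(J)$ if $J\in\Odd$ and $0$ otherwise. This gives~\eqref{eq_sign_expansion}. Subsets of nbc sets are nbc sets, so the $s_I$ span a space containing every $g_J$. They form a basis by counting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_closed}]
By Corollary~\ref{cor_expansion} we have $\psi_\Hf(w,\lambda)=\sum_Ja_J(w)\,\nu_\lambda(g_J^+)$. Choose coordinates on $V$ that include the forms $\alpha_j$ for $j\in J$. Then $g_J^+$ is a product of functions of one coordinate. The factor for $j\in J$ is $\one_{[0,\infty)}$ if $o_J(j)=1$, and it is $-\one_{(-\infty,0)}$ if $o_J(j)=-1$. The other $n-|J|$ factors are equal to $1$. In dimension one, \eqref{eq_cone} gives
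\[
\nu_\lambda(\one_{[0,\infty)})=\one_{\lambda<0},\qquad \nu_\lambda(-\one_{(-\infty,0)})=\one_{\lambda\leq0},\qquad \nu_\lambda(1)=-\one_{\lambda=0}.
\]
Thus $\nu_\lambda(g_J^+)=(-1)^{n-|J|}\one_{\Gamma_J}(\lambda)$. Equation~\eqref{eq_signed} follows from the value of $a_J(s_E)$ found above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_Boolean}]
Apply the linear form $f\mapsto\nu_\lambda(\one_K\cdot f^+)$ to~\eqref{eq_sign_expansion}. This proves the identity. When $K$ is a chamber $T$ and $\lambda=0$, this linear form is $f\mapsto(-1)^nf(T)$. Hence uniqueness follows from the linear independence of the $s_I$. So does the parity statement, since $s_I(-x)=(-1)^{|I|}s_I(x)$.
\end{proof}

\section{Locally balanced arrangements}
\label{sec_balanced}

Equation~\eqref{eq_sign_expansion} can fail on the hyperplanes, and the values there matter for closed chambers. Let $X$ be a flat and $x\in V_X^\circ$. The chambers of $\Hf$ whose closure contains $x$ correspond bijectively to the chambers of $\Hf_X$. Hence $\Pi(\Hf)(x)=s_{E-X}(x)\,\omega(\Hf_X)$. Together with~\eqref{eq_cone}, this proves the next lemma.

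\begin{lemma}
\label{lem_selfdual}
We have $\Pi(\Hf)=\DD s_E$. The arrangement $\Hf$ is locally balanced if and only if $\Pi(\Hf)=s_E$ on all of $V$.
\end{lemma}

The arrangement of a simple graph $G$ on $[n]=\{1,\ldots,n\}$ consists of the forms $x_j-x_i$ on $\R^n$, one for each edge $\{i<j\}$. The first two parts of the following proposition are known in substance; compare~\cite{KL,KSSW}.

\begin{proposition}
\label{prop_examples}
\begin{itemize}
\item[(a)] Simplicial arrangements are locally balanced.
\item[(b)] Supersolvable arrangements with distinct hyperplanes are locally balanced.
\item[(c)] The arrangement of a graph is locally balanced if and only if the graph has no induced cycle of even length.
\end{itemize}
\end{proposition}
\begin{proof}
(a) The closed chambers of $\Hf_X$ are tangent cones of closed chambers of $\Hf$, so they are simplicial. Each is therefore adjacent to exactly $\rk X$ others, all of the opposite sign. Counting adjacent pairs in two ways gives $\rk X\cdot\omega(\Hf_X)=0$.

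(b) The arrangements $\Hf_X$ are again supersolvable~\cite{Stanley2}, so it suffices to prove $\omega(\Hf)=0$ by induction on the rank $r\geq1$. The case $r=1$ is clear. For $r\geq2$ there is a flat $X$ of rank $r-1$ such that the intersection of any two hyperplanes outside $X$ lies in a hyperplane of $X$; see~\cite[Theorem~4.3]{BEZ}. Pick $v\in V_X-V_E$. Inside a chamber of $\Hf_X$, all lines parallel to $v$ cross the $d=|E-X|$ other hyperplanes one at a time and in the same order. So this chamber is cut into $d+1$ chambers of alternating signs, and $s_{E-X}=s_{E-X}(v)$ on the last one. Hence $\omega(\Hf)$ is $0$ for odd $d$ and $\pm\omega(\Hf_X)$ for even $d$.

(c) Write $\omega(G)$ for the invariant of the arrangement of $G$. It is a signed count of acyclic orientations, and it is multiplicative over connected components. The flats are the edge sets of vertex-disjoint unions of connected induced subgraphs. For an even cycle, the signs of all orientations add up to $0$ and the two cyclic orientations have the same sign, so $\omega=\pm2$. This proves one implication.

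For the converse, let $G$ be connected, with at least one edge and with no induced even cycle. We show that $\omega(G)=0$ by induction on the number of vertices. Inclusion--exclusion on the set of sources gives $\omega(G)=\sum_A\pm\,\omega(G-A)$, where $A$ ranges over the nonempty stable sets of vertices. By induction, a term vanishes unless $G-A$ has no edges. Thus $\omega(G)=0$ if $G$ is not bipartite. If $G$ is bipartite, then it is a tree, since a shortest cycle would be induced and even. Its arrangement is then Boolean, and (a) applies.
\end{proof}

\section{Critical flats}
\label{sec_critical}

We first describe all functions that are constant on the faces. A related basis, for an associated graded ring, is given by Rhoades~\cite{Rhoades}.

\begin{lemma}
\label{lem_basis}
The functions $z_Xs_I$, where $X$ is a flat and $I$ is an nbc set of $E/X$, form a basis of the real functions on $V$ that are constant on the faces of $\Hf$. The operator $\DD$ is an involution on conical functions.
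\end{lemma}
\begin{proof}
The function $z_Xs_I$ vanishes on $V_Y^\circ$ unless $Y\supseteq X$. For fixed $X$, these functions restrict to a basis of the functions on the chambers of $E/X$, by Corollary~\ref{cor_expansion}. The first claim follows by triangularity. The second follows from~\eqref{eq_eigen}, since $\Hf$ is arbitrary.
\end{proof}

Write $\epsilon_{Y/X}(I)$ for the coefficients in~\eqref{eq_sign_expansion} for the arrangement $Y/X$. Note that $\epsilon_{X/X}(\emptyset)=1$. For each flat $X$ define a function $u_X$ on $V$ and an integer $\kappa(X)$ by
\[
u_X=z_X\sum_I\epsilon_{E/X}(I)\,s_I,\qquad\quad
\sum_{X\subseteq Y}\kappa(X)\,\epsilon_{Y/X}(\emptyset)=\begin{cases}1&\text{if }Y=\emptyset,\\0&\text{for every other flat }Y.\end{cases}
\]
The integer $\kappa(X)$ depends only on the ordered arrangement $\Hf_X$. The functions $u_X$ are linearly independent, because $u_X$ is supported on $V_X$ and equals $s_{E-X}$ on $V_X^\circ$.

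\begin{proposition}
\label{prop_exact}
For every arrangement, the following identities hold on all of $V$:
\[
s_E=\sum_X\kappa(X)\,u_X,\qquad \Pi(\Hf)=\sum_X(-1)^{\rk X}\kappa(X)\,u_X .
\]
In particular, $\Hf$ is locally balanced if and only if $\kappa$ vanishes on the flats of odd rank.
\end{proposition}
\begin{proof}
Let $X\subseteq Y$ be flats, $x\in V_Y^\circ$ and $y\in V_X^\circ$. Evaluating~\eqref{eq_sign_expansion} for $E/X$ at $x+\delta y$, with $\delta>0$ small, gives
\[
s_{E-Y}(x)\,s_{Y-X}(y)=\sum_I\epsilon_{E/X}(I)\,s_{I-Y}(x)\,s_{I\cap Y}(y).
\]
Every chamber of $Y/X$ contains such a point $y$, and each $I\cap Y$ is an nbc set of $Y/X$. Regard both sides as functions of $y$, and compare the coefficients of $s_\emptyset$ in the basis of Corollary~\ref{cor_expansion} for $Y/X$. We obtain
\[
s_{E-Y}(x)\,\epsilon_{Y/X}(\emptyset)=\sum_{I\cap Y=\emptyset}\epsilon_{E/X}(I)\,s_I(x)=u_X(x).
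\]
Since $u_X(x)=0$ for $X\not\subseteq Y$, the definition of $\kappa$ yields the first identity. The remaining assertions follow from~\eqref{eq_eigen} and Lemma~\ref{lem_selfdual}.
\end{proof}

Define the \emph{critical} flats recursively as follows. The empty flat is critical. If $X$ is critical and $C$ is a circuit of $E/X$ of odd size, then $\cl(X\cup C)$ is critical. This is the matroid form of an odd ear decomposition~\cite{Lovasz,SS}. Whether $X$ is critical depends only on $\Hf_X$.

Let $U$ be the group generated by the functions $s_I$ on $V$, for $I$ independent. By~\eqref{eq_eigen}, the operator $\DD$ fixes every element of $U$.

\begin{proposition}
\label{prop_U}
The group $U$ contains $z_Xs_I$ whenever $X$ is critical and $I$ is independent in $E/X$. It is generated by those of these functions for which $I$ is an nbc set of $E/X$.
\end{proposition}
\begin{proof}
We prove the first claim by induction on $\rk X$. It is clear for $X=\emptyset$. Otherwise $X=\cl(X'\cup C)$, where $X'$ is critical and $C$ is an odd circuit of $E/X'$. Lemma~\ref{lem_circuit}, applied in $V_{X'}$, gives
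\begin{equation}
\label{eq_ear}
z_Xs_I=\sum_{A\subseteq C,\ |A|\text{ even}}\gamma_A\,z_{X'}s_{A\cup I}.
\end{equation}
Each $A$ is a proper subset of $C$, so $A\cup I$ is independent in $E/X'$. The induction hypothesis applies.

For the second claim, let $X$ be critical and let $I$ be independent in $E/X$ but not an nbc set. Then $I$ contains $C-\{e\}$ for some circuit $C$ of $E/X$ with least element $e$, and $C$ is the only circuit of $E/X$ in $I\cup\{e\}$. Apply Lemma~\ref{lem_circuit} in $V_X$, choose the relation in which $s_{C-\{e\}}$ occurs, and multiply it by $s_{I-C}$. This writes $z_Xs_I$ as a signed sum of terms of two kinds.

The first kind is $z_Xs_{A\cup(I-C)}$, where $A$ is a proper subset of $C$ other than $C-\{e\}$. Here $A\cup(I-C)$ is independent in $E/X$. It is either smaller than $I$, or obtained from $I$ by replacing an element with the lesser element $e$. The second kind occurs only when $|C|$ is odd, and is $z_Ys_{I-C}$ with $Y=\cl(X\cup C)$. Here $Y$ is critical, and $I-C$ is independent in $E/Y$ and smaller than $I$. The claim follows by induction, first on $|I|$ and then on the sum of the positions in $E$ of the elements of $I$.
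\end{proof}

\begin{lemma}
\label{lem_restrict}
Let $e\in E$ and $u\in U$. Then $z_{\{e\}}u=u'+u''$, where $u'\in U$ and $\DD u''=-u''$.
\end{lemma}
\begin{proof}
We may assume that $u=s_I$ with $I$ independent. If $e\in I$, the product is zero. If $e\notin I$ and $I\cup\{e\}$ is independent, take $u'=0$ and use~\eqref{eq_eigen}.

Otherwise $I\cup\{e\}$ contains a unique circuit $C$, and $e\in C$. Multiply the relation of Lemma~\ref{lem_circuit} in which $s_{C-\{e\}}$ occurs by $z_{\{e\}}s_{I-C}$. The terms containing $s_e$ disappear. Thus $z_{\{e\}}s_I$ is a signed sum of terms $z_{\{e\}}s_{A\cup(I-C)}$ with $A\subsetneq C-\{e\}$, together with $\pm z_Cs_{I-C}$ when $|C|$ is odd. The former terms are negated by $\DD$, since $\{e\}\cup A\cup(I-C)$ is independent. The last term lies in $U$ by Proposition~\ref{prop_U}.
\end{proof}

Critical flats have even rank, but a flat of even rank need not be critical. The next proposition shows that such flats create no further obstruction.

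\begin{proposition}
\label{prop_key}
If $\kappa$ vanishes on all flats of odd rank, then it vanishes on all flats that are not critical.
\end{proposition}
\begin{proof}
Suppose not, and let $X$ be a minimal noncritical flat with $\kappa(X)\neq0$. Then $X$ is nonempty and has even rank. Replacing $\Hf$ by $\Hf_X$, we may assume that $X=E$. Since $u_E=z_E$, Propositions~\ref{prop_exact} and~\ref{prop_U} give
\[
s_E=u+\kappa(E)\,z_E\quad\text{with }u\in U.
\]
Choose $e\in E$ and multiply by $z_{\{e\}}$. The left-hand side becomes zero. With the notation of Lemma~\ref{lem_restrict}, we get
\[
\kappa(E)\,z_E+u'=-u''.
\]
The operator $\DD$ fixes the left-hand side, because $\rk E$ is even, and it negates the right-hand side. So both sides vanish, and $\kappa(E)z_E\in U$. But $z_E$ belongs to the basis of Lemma~\ref{lem_basis}. By Proposition~\ref{prop_U}, the group $U$ is generated by the members of that basis whose flat is critical. Hence $E$ is critical, a contradiction.
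\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_chambers}]
Assume (i). By Propositions~\ref{prop_exact} and~\ref{prop_key},
\[
\Pi(\Hf)=\sum_{X\text{ critical}}\kappa(X)\sum_I\epsilon_{E/X}(I)\,z_Xs_I .
\]
Repeated use of~\eqref{eq_ear} turns this into an integer combination of functions $s_I$ with $I$ independent. Since $s_I=\Pi(\Hf_I)$ for such $I$, we obtain (ii). Clearly (ii) implies (iii).

Assume (iii). By Proposition~\ref{prop_examples}(a) and Lemma~\ref{lem_selfdual}, the operator $\DD$ fixes $\Pi(\Hf')$ for every simplicial $\Hf'$. It therefore fixes $\Pi(\Hf)$. As $\DD$ is an involution, $s_E=\DD\,\Pi(\Hf)=\Pi(\Hf)$, and (i) follows from Lemma~\ref{lem_selfdual}.
\end{proof}

\section{Generic values and the size of the coefficients}
\label{sec_size}

Suppose that $\rk E=n$. Call $\lambda$ \emph{regular} if it does not lie in the span of fewer than $n$ of the forms $\alpha_e$. An \emph{odd flag} is a chain of flats $\emptyset=X_0\subset X_1\subset\cdots\subset X_n=E$ such that each $|X_k-X_{k-1}|$ is odd.

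\begin{theorem}
\label{thm_regular}
If $\Hf$ has no odd flag, then $\psi_\Hf(\lambda)=0$ for all regular $\lambda$. If it has one, then the greatest common divisor of the values $\psi_\Hf(\lambda)$ at regular $\lambda$ is exactly $2^n$.
\end{theorem}
\begin{proof}
For regular $\lambda$ only bases contribute to~\eqref{eq_signed}, and a basis in $\Odd$ determines an odd flag. This proves the first claim and the divisibility by $2^n$.

Now let an odd flag be given. Since $\psi_\Hf$ does not depend on the order of $E$, we may list $X_n-X_{n-1}$ first, then $X_{n-1}-X_{n-2}$, and so on. Put $j_k=\min X_{n+1-k}$. Then $J=\{j_1<\cdots<j_n\}$ belongs to $\Odd$. For $\eta\in\{-1,1\}^n$ and small $\delta>0$ let
\[
\lambda_\eta=-\sum_{k=1}^n\eta_k\,\delta^{n-k}\alpha_{j_k}.
\]
Let $J'$ be any basis, with dual basis $(v_i)_{i\in J'}$, and let $\ell(i)$ be the largest $k$ with $\alpha_{j_k}(v_i)\neq0$. The sign of $\lambda_\eta(v_i)$ is $\eta_{\ell(i)}$ times a sign independent of $\eta$. In particular, $\lambda_\eta$ is regular.

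If $J'$ is an nbc basis, it follows that $\sum_\eta\eta_1\cdots\eta_n\one_{\Gamma_{J'}}(\lambda_\eta)$ vanishes unless $\ell:J'\to[n]$ is a bijection. In that case the closure of $\{i\in J':\ell(i)\geq k\}$ contains $j_k,\ldots,j_n$, so it equals $X_{n+1-k}$ by comparing ranks. Then~\eqref{eq_nbc} gives $j_k\in J'$ for all $k$, that is, $J'=J$. For $J'=J$ the sum is $1$. Hence $\sum_\eta\eta_1\cdots\eta_n\,\psi_\Hf(\lambda_\eta)=\theta(J)\,2^n$, which completes the proof.
\end{proof}

\begin{remark}
{\rm
Let $\Hf$ be the arrangement of a finite reflection group $W$. Suppose that a flat $X$ is spanned by mutually orthogonal roots and is covered by a flat $Y$. The product of the reflections in these roots acts as an involution on the hyperplanes in $Y-X$. It fixes only those whose root is orthogonal to the roots of $X$, and there is at most one such hyperplane. So $|Y-X|$ is odd exactly when there is one. By induction, the odd flags are the flags generated by $n$ mutually orthogonal roots. These exist if and only if $-1\in W$; see~\cite{Richardson}. Thus the existence of an odd flag extends the equal rank condition for discrete series.
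}
\end{remark}

One might hope that another choice of subarrangements would always give coefficients $\pm1$, as the $2$-structures do. This fails even for locally balanced arrangements.

\begin{proposition}
\label{prop_unbounded}
Let $m\geq5$ be odd, let $V$ be the space of real polynomials of degree at most three, and let $\alpha_i(f)=f(i)$ for $i\in E=[m]$. This arrangement is locally balanced. Consider any expansion of $\Pi(\Hf)$, or of $\psi_\Hf^K(\lambda)$ simultaneously for all $K$ and $\lambda$, over subarrangements that are products of arrangements of rank at most two. Then the coefficient of $\Hf_{\{i\}}$ is $(-1)^i(m-3)/2$.
\end{proposition}
\begin{proof}
Any four of the forms are independent, so all proper flats are independent. Also $\omega(\Hf)=0$, because opposite chambers have opposite signs. Hence $\Hf$ is locally balanced.

Any five forms are a circuit, so the allowed subarrangements are those with at most four elements. Either kind of expansion therefore writes $s_E$, on the chambers, as a combination of the $s_I$ with $|I|\leq4$. Taking the odd part under $f\mapsto-f$ leaves the terms with $|I|\in\{1,3\}$. These sets are nbc sets, so their coefficients are unique. It remains to compute them.

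Put $t_i=(-1)^{i-1}s_i$ and $P=\sum_it_i$. On a chamber, the sequence $s_1,\ldots,s_m$ has at most four constant runs, and each run contributes $0$ or $\pm1$ to $P$. As $P$ is odd, we have $P\in\{\pm1,\pm3\}$. The number of negative $t_i$ is $(m-P)/2$, so
\[
s_E=(-1)^{(m-1)/2}(-1)^{(m-P)/2}=(-1)^{(P-1)/2}=\frac{7P-P^3}{6}.
\]
Since $P^3=6\sum_{i<j<k}t_it_jt_k+(3m-2)P$, we obtain $s_E=-\sum_{i<j<k}t_it_jt_k-\frac{m-3}{2}\sum_it_i$.
\end{proof}

\section{Expressions for the braid arrangement}
\label{sec_braid}

Let $\lambda\in\R^n$ and write $\lambda_A=\sum_{i\in A}\lambda_i$. Following~\cite{EMR1}, let $\mathcal P(\lambda)$ be the set of ordered partitions $\sigma=(C_1,\ldots,C_k)$ of $[n]$ with $\lambda_{C_1\cup\cdots\cup C_h}>0$ for all $h\in[k]$. Put $|\sigma|=k$, and let $g(\sigma)$ be the permutation that lists the blocks in order, each one decreasingly. Define
\[
S_q(\lambda)=\sum_{\sigma\in\mathcal P(\lambda)}(-1)^{|\sigma|}q^{\inv(g(\sigma))},
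\]
where $\inv$ counts inversions. The sum studied in~\cite{EMR1} is $S(\lambda)=S_{-1}(\lambda)$.

Let $\Hf$ be the braid arrangement, with forms $\alpha_{ij}=x_j-x_i$ for $i<j$, and let $K$ be the open positive orthant. Put $\mu=\lambda-\delta(1,\ldots,1)$ with $\delta>0$ small, and regard $\mu$ as a linear form. For nonempty $A$ the number $\mu_A$ is nonzero, and it is positive exactly when $\lambda_A$ is.

The faces of $\Hf$ cut $K$ into cones $D_\sigma$ of dimension $|\sigma|$. On $D_\sigma$ the coordinates are constant on each block and decrease strictly from one block to the next. The closure of $D_\sigma$ is generated by the indicator vectors of the sets $C_1\cup\cdots\cup C_h$, so $\mu\geq0$ on $D_\sigma$ if and only if $\sigma\in\mathcal P(\lambda)$. For $i<j$, the letter $j$ precedes $i$ in $g(\sigma)$ if and only if $\alpha_{ij}\geq0$ on $D_\sigma$. Hence
\begin{equation}
\label{eq_S}
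S(\lambda)=(-1)^{\binom n2}\psi_\Hf^K(\mu).
\end{equation}

For a maximal matching $p$ on $[n]$, let $(-1)^p$ be its sign in the Pfaffian. When $n$ is odd, the isolated vertex is first joined to $n+1$.

\begin{proposition}
\label{prop_braid}
For the braid arrangement, with any order on $E$, the members of $\Odd$ are the matchings on $[n]$. We have $\epsilon(p)=(-1)^p$ for a maximal matching $p$, and all other coefficients vanish.
\end{proposition}
\begin{proof}
The flats correspond to set partitions, and merging blocks of sizes $a$ and $b$ adds $ab$ hyperplanes. Starting from singletons and keeping $ab$ odd, we can only ever merge two singletons. So every member of $\Odd$ is a matching. Conversely, all subsets of a matching are flats, so every matching belongs to $\Odd$.

The function $s_E$ is skew-symmetric in the coordinates, while the linearly independent functions $s_p$ are permuted up to sign. If $p$ has two isolated vertices, exchanging them fixes $s_p$, so $\epsilon(p)=0$. If $p$ is maximal and $\{i,i+1\}\notin p$, then exchanging $i$ and $i+1$ reverses both $\epsilon(p)$ and $(-1)^p$. These exchanges connect all maximal matchings, so $\epsilon(p)=c\,(-1)^p$ for a constant $c$. Evaluating~\eqref{eq_sign_expansion} on $B$ and using $\sum_p(-1)^p=1$ (see~\cite[Lemma~7.3]{EMR1}) gives $c=1$.
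\end{proof}

In this case~\eqref{eq_sign_expansion} is de Bruijn's Pfaffian for the sign of a permutation~\cite{deBruijn}. Each sum $\psi^K_{\Hf_p}(\mu)$ factors over the components of $p$, and $\binom n2\equiv\lfloor n/2\rfloor\pmod2$. So Theorem~\ref{thm_Boolean} and~\eqref{eq_S} give
\[
S(\lambda)=\sum_{p\text{ maximal}}(-1)^p\prod_{\{i<j\}\in p}S(\lambda_i,\lambda_j)\prod_{k\text{ isolated}}S(\lambda_k).
\]
Directly from the definition, $S(a)=-\one_{a>0}$ and $S(a,b)=\one_{a+b>0}\,(1+\one_{a>0}-\one_{b>0})$. These are the functions $-c_1$ and $c_2$ of~\cite{EMR1}, so we have recovered~\cite[Theorem~6.4]{EMR1}.

Theorem~\ref{thm_closed} evaluates the sum for every $q$. Consider a map $\pi:[n]\to[n+1]$ with $\pi(i)>i$ for all $i$. We view it as a tree rooted at $n+1$, in which $\pi(i)$ is the parent of $i$. Let $A_i$ consist of $i$ and its descendants. Let $A_i'$ be the union of $\{\pi(i)\}$ and of the sets $A_h$ with $h<i$ and $\pi(h)=\pi(i)$. Write $[A,A']$ for the number of pairs $(a,a')\in A\times A'$ with $a>a'$.

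\begin{theorem}
\label{thm_q}
For every $\lambda\in\R^n$,
\[
S_q(\lambda)=\sum_\pi\prod_{i=1}^n\Big(\one_{\pi(i)\leq n}\cdot q^{[A_i',A_i]}-q^{[A_i,A_i']}\Big),
\]
where the sum is over the trees $\pi$ as above that satisfy $\lambda_{A_i}>0$ for all $i\in[n]$.
\end{theorem}
\begin{proof}
Put $x_{n+1}=0$ and use the forms $\alpha_{ij}=x_j-x_i$ for $1\leq i<j\leq n+1$. Let $w_{ij}(-1)=1$. Let $w_{ij}(1)=q$ if $j\leq n$, and $w_{ij}(1)=0$ if $j=n+1$. As in Remark~\ref{rem_relative} and the discussion before~\eqref{eq_S}, the weighted sum at $\mu$ is $S_q(\lambda)$.

Order the pairs $\{i<j\}$ so that those with larger $i$ come first. By~\eqref{eq_nbc}, an nbc set contains at most one pair with a given smaller element. There are $(n+1)!$ sets with this property, as many as there are chambers, so they are exactly the nbc sets. They are the subsets of the trees $J=\{\{i,\pi(i)\}:i\in[n]\}$. For such a tree we have $\mu=-\sum_i\mu_{A_i}\alpha_{i,\pi(i)}$, with all coefficients nonzero. Hence only the trees themselves contribute in Theorem~\ref{thm_closed}, and $\mu\in\Gamma_J$ if and only if all $\lambda_{A_i}>0$.

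The elements of $J$ after $\{i,\pi(i)\}$ are the edges $\{h,\pi(h)\}$ with $h<i$. In the forest that they form, the components of $i$ and $\pi(i)$ are $A_i$ and $A_i'$. So $N_J(\{i,\pi(i)\})$ consists of the pairs $\{a,a'\}$ with $a\in A_i$ and $a'\in A_i'$. On such a pair, $\theta_J$ equals $1$ if $a<a'$ and $-1$ otherwise. Substituting into $a_J(w)$ gives the stated product.
\end{proof}

At $q=1$ only the tree with $\pi(i)=n+1$ for all $i$ contributes, and we recover~\cite[Corollary~A.3]{Morel}, which is~\cite[Corollary~4.8]{EMR1}. Thus Theorem~\ref{thm_q} interpolates between that Euler characteristic and the sum $S(\lambda)$.

\end{document}
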